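# Stability of localized exact solutions of the $\mathcal{PT}$ symmetric nonlinear Schrödinger equation with space and time modulated nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a criterion for the nonlinear stability of localized solutions of the cubic nonlinear Schrödinger equation (NLSE) with modulated coefficients and a complex $\mathcal{PT}$ symmetric potential. It covers all small finite energy perturbations for all times, and the gain and loss need not be weak. In particular, the exact Scarf II solitons of small amplitude are orbitally and asymptotically stable whenever $|W_0|<3/2$. For defocusing nonlinearity this bound is sharp.

## I. INTRODUCTION

The cubic NLSE describes light beams in Kerr media and Bose–Einstein condensates. In both settings its coefficients can be modulated in space and time. Point transformations to an autonomous equation are a standard way of solving such models [1].

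Complex $\mathcal{PT}$ symmetric potentials [2] describe balanced gain and loss, and some of them support solitons in closed form [3]. Arroyo Meza, Hott, de Souza Dutra and Roy [4] turned these into exact breathing solutions of a modulated NLSE. Each of their formulas describes a single initial profile and leaves the fate of nearby profiles open. Later studies of stability use computed spectra, simulations or variational approximations [5,6], or prove statements about the linearized problem [7]. Nonlinear estimates exist for $\mathcal{PT}$ symmetric lattices that happen to be Hamiltonian [8]. We know of no proof of nonlinear stability in a potential such as Scarf II, where neither power nor energy is conserved.

Our aim is to extend the result of [4] from one solution to an open set of solutions. We show that two spectral conditions and the sign of one coefficient decide nonlinear stability. In the stable case every nearby solution stays nearby and relaxes locally to a breathing soliton. We then verify the conditions analytically for the Scarf II soliton in three regimes.

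Several tools come from the Hamiltonian theory: modulation, normal forms and the Fermi golden rule [9], a virial estimate [10], and its combination with resolvent bounds [11]. There the conservation laws keep the perturbation small. Here radiation could return to the region of gain and be amplified repeatedly. The new step excludes this return by using the integrability of the cubic NLSE far from the potential. It draws on the Zakharov–Shabat conservation laws, whose local form is used in [12], and is related to the global relation of [13] and to defect measure proofs of resolvent bounds [14].

Section II derives the criterion, which is stated as a theorem at its end. Section III applies it to the Scarf II potential, and Section IV concludes.

## II. METHOD OF SOLUTION

We study
$$i\Psi_Z+m\Psi_{XX}+(v+iw)\Psi+g_3|\Psi|^2\Psi=0. \tag{1}$$
Let $x(X,Z)$ be smooth and map the $X$ axis onto $\mathbb R$ with $x_X>0$. Let $t(Z)$ increase from $t(0)=0$ to $\infty$ with $\zeta=t'>0$, and let $n(Z)>0$. Put $\Lambda=(n/x_X)^{1/2}e^{-i\alpha}$, where $\alpha_X=x_Xx_Z/(2\zeta)$, and take
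$$m=\frac{\zeta}{x_X^2},\qquad g_3=\frac{g\zeta}{|\Lambda|^2},\qquad v+iw=\zeta U(x)-\frac{i\Lambda_Z+m\Lambda_{XX}}{\Lambda}. \tag{2}$$
On substituting $\Psi=\Lambda\psi(x,t)$ the terms in $\psi_x$ cancel, leaving
$$i\psi_t+\psi_{xx}+U(x)\psi+g|\psi|^2\psi=0,\qquad g=\pm1. \tag{3}$$
This reduction is of the known type [1]. The models of [4] have $x=\int^{\gamma X+\delta}h$ and $n=\gamma$.

We assume that $U(-x)=\overline{U(x)}$ and that $U$ and all its derivatives decay exponentially. Let $e^{i\omega_0t}\phi(x)$, with $\omega_0>0$, be a nonzero localized solution such that $\phi(-x)=\overline{\phi(x)}$. It gives the solution $\Psi_0=\Lambda e^{i\omega_0t}\phi$ of (1). We measure perturbations by $\|\Psi\|_Z=\|\Psi/\Lambda\|_{H^1(dx)}$ and impose no symmetry on them. Unlabelled norms are $L^2$ norms.

### A. Spectral conditions

Write $\mathbf f=(f,\bar f)^T$ and $\sigma_3=\mathrm{diag}(1,-1)$. A perturbation of $\phi$ obeys $i\mathbf f_t=\mathcal H\mathbf f+N(\mathbf f,\mathbf f)-g|f|^2\sigma_3\mathbf f$. Here
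$$\mathcal H=\begin{pmatrix}-\partial_x^2+\omega_0-U-2g|\phi|^2&-g\phi^2\\ g\bar\phi^2&\partial_x^2-\omega_0+\bar U+2g|\phi|^2\end{pmatrix},$$
and $N$ is the symmetric bilinear map with
$$N(Y,Y)=g\left(-\bar\phi Y_1^2-2\phi Y_1Y_2,\ \phi Y_2^2+2\bar\phi Y_1Y_2\right)^T.$$

For $\operatorname{Im}\lambda>0$ define $k_{1,2}^2=\pm\lambda-\omega_0$ with $\operatorname{Im}k_j>0$, and extend to real $\lambda$ by continuity. We call $Y$ *outgoing* if it is bounded and $Y_j'\mp ik_jY_j\to0$ as $x\to\pm\infty$. We assume:

**(S1)** The eigenvalue $0$ of $\mathcal H$ has geometric multiplicity one and algebraic multiplicity two.

**(S2)** For $\operatorname{Im}\lambda\ge0$ and $\lambda\neq0$, the equation $\mathcal HY=\lambda Y$ has no nonzero outgoing solution, except possibly at one pair of algebraically simple eigenvalues $\pm\Omega$ with $\omega_0/2<\Omega<\omega_0$ (an internal mode).

If there is an internal mode, let $\mathcal H\xi=\Omega\xi$ with $\xi(-x)=\overline{\xi(x)}$. Then $\xi^\sharp=(\bar\xi_2,\bar\xi_1)^T$ belongs to $-\Omega$. Let $\ell$ be the left eigenfunctional for $\Omega$ with $\ell(\xi)=1$, and set
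$$D=4\operatorname{Im}\,\ell N\!\left(\xi^\sharp,(\mathcal H-2\Omega-i0)^{-1}N(\xi,\xi)\right). \tag{4}$$
Multiplying $\xi$ by a nonzero complex number does not change the sign of $D$. We write $\Pi$ for the spectral projection onto $\{0,\pm\Omega\}$. If there is no internal mode, all terms containing it below are omitted.

### B. Modulation equations

The kernel element $i\phi$ is not $\mathcal{PT}$ symmetric. Hence (S1) and the implicit function theorem give a smooth family $\phi_\omega$ of symmetric solitons for $\omega$ near $\omega_0$. The simple eigenvalue $\Omega(\omega)$ stays real by symmetry.

Fix $0<\kappa<1$ so small that $U$ and the finitely many localized coefficient functions below, with their derivatives, are $O(e^{-3\kappa|x|})$. Put $\|\eta\|_{\rm loc}=\|e^{-\kappa|x|}\eta\|$. Near the soliton there are unique coordinates
$$\psi=e^{i\theta}(\phi_\omega+f),\qquad \mathbf f=a\xi_\omega+\bar a\xi_\omega^\sharp+\boldsymbol\eta,\qquad \Pi_\omega\boldsymbol\eta=0 .$$
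On an interval $[0,T]$ define
$$Q=|a|^4+\|\eta\|_{\rm loc}^2,\qquad M^2=\int_0^TQ\,dt,\qquad \varepsilon=\|\eta(0)\|_{H^1}+|a(0)|^2,$$
$$\rho=\sup_{[0,T]}\left(|\omega-\omega_0|+|a|+\|\eta\|_{H^1}\right).$$
We suppose that $\rho$ is small. No constant below depends on $T$.

The equation for $\mathbf f$ is now
$$i\mathbf f_t=\mathcal H_\omega\mathbf f+(\dot\theta-\omega)\sigma_3(\boldsymbol\phi_\omega+\mathbf f)-i\dot\omega\,\partial_\omega\boldsymbol\phi_\omega+N(\mathbf f,\mathbf f)-g|f|^2\sigma_3\mathbf f .$$
Applying $\Pi_\omega$ gives an invertible linear system for $\dot\theta,\dot\omega,\dot a$. Its solution satisfies $\dot\theta-\omega=O(|a|^2+\|\eta\|_{\rm loc}^2)$ and
$$\begin{aligned}\dot\omega&=p_1+a\ell_1(\boldsymbol\eta)+\bar a\ell_2(\boldsymbol\eta)+O(Q),\\ i\dot a&=\Omega a+p_2+2\ell N(a\xi+\bar a\xi^\sharp,\boldsymbol\eta)+O(Q).\end{aligned} \tag{5}$$
The $p_j$ are polynomials in $a,\bar a$ with terms of degree two and three, and the $\ell_j$ are localized linear functionals. All coefficients depend smoothly on $\omega$. For any such functional $\ell'$ there is a quadratic form $p'$ in $a,\bar a$ with
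$$i\tfrac{d}{dt}\ell'(\boldsymbol\eta)=\ell'(\mathcal H_\omega\boldsymbol\eta)+p'+O(|a|Q^{1/2}+Q). \tag{6}$$

We remove total derivatives from $\dot\omega$ and from $d|a|^2/dt$, in order of increasing degree, counting $\eta$ as degree two.

- A monomial $a^j\bar a^l$ with $j\ne l$ is the derivative of $ia^j\bar a^l/((j-l)\Omega)$ up to higher terms.
- The terms $a\ell'(\boldsymbol\eta)$, $\bar a\ell'(\boldsymbol\eta)$ and $|a|^2\ell'(\boldsymbol\eta)$ are removed by (6), because $\mathcal H_\omega\pm\Omega$ and $\mathcal H_\omega$ are invertible on $\ker\Pi_\omega$. This creates only higher monomials and remainders.

What remains is $c_1(\omega)|a|^2+O(Q)$ in $\dot\omega$, and $c_2(\omega)|a|^4+4\operatorname{Im}[\bar a^2\ell N(\xi^\sharp,\boldsymbol\eta)]+O(\rho Q)$ in $d|a|^2/dt$.

The map $(\omega,a,\eta(x))\mapsto(\omega,\bar a,\overline{\eta(-x)})$ reverses the flow. It preserves the $c_j$ terms and changes the sign of the term with $\bar a^2$. Averaging the corrected variables with their images therefore eliminates $c_1$ and $c_2$. We obtain real variables
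$$\hat\omega=\omega+O(|a|^2+\|\eta\|^2_{\rm loc}),\qquad K=|a|^2(1+O(\rho))$$
such that
$$\frac{d\hat\omega}{dt}=O(Q),\qquad \frac{dK}{dt}=4\operatorname{Im}\left[\bar a^2\ell N(\xi^\sharp,\boldsymbol\eta)\right]+O(\rho Q). \tag{7}$$
In (7), and from now on, coefficients are evaluated at $\omega_0$. The remainder absorbs the difference.

The radiation satisfies
$$i\boldsymbol\eta_t=\mathcal H\boldsymbol\eta+(\dot\theta-\omega_0-g|\eta|^2)\sigma_3\boldsymbol\eta+\mathcal S+O(\rho Q^{1/2}), \tag{8}$$
where $\mathcal S=(1-\Pi)N(a\xi+\bar a\xi^\sharp,a\xi+\bar a\xi^\sharp)$ and the remainder is measured in $\|e^{\kappa|x|}\cdot\|$.

### C. Bounds on the radiation

By continuous dependence in $H^1$ we may work with smooth solutions. The function $u=e^{i\omega_0t}\eta$ satisfies
$$iu_t+u_{xx}+(g|u|^2+c(t))u=F, \tag{9}$$
where $c=O(\rho)$ is real and
$$\|e^{\kappa|x|}F\|\lesssim Q^{1/2},\qquad \|e^{\kappa|x|}F_x\|\lesssim Q^{1/2}+\|u_x\|_{\rm loc}.$$

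Following [10], take $L\ge8/\kappa$, $\vartheta=(\operatorname{sech}x)^{1/L}$, $\Theta=\int_0^x\vartheta^2$ and $z=\vartheta u$. Integration by parts gives
$$\frac d{dt}\operatorname{Im}\!\int\!\Theta\bar uu_x=2\|z_x\|^2-\frac1L\|z\operatorname{sech}x\|^2-\frac g2\int\!\vartheta^2|u|^4+\operatorname{Re}\!\int\! F(2\Theta\bar u_x+\vartheta^2\bar u).$$
The quartic term is comparable to $\int e^{2|x|/L}|z|^4$. Integrating this by parts on each half line bounds it by $CL^2\|u\|_\infty^2\|z_x\|^2$. Also
$$|z(x)|\lesssim\|u\operatorname{sech}x\|+(1+|x|)^{1/2}\|z_x\|,$$
so the last term of the identity is $O(Q+Q^{1/2}\|z_x\|)$. For $\rho L$ small it follows that
$$\int_0^T\|z_x\|^2dt\lesssim L\sup_t\|u\|\,\|u_x\|+M^2. \tag{10}$$

The balance laws for power and energy give
$$\left|\tfrac d{dt}\|u\|^2\right|\lesssim Q,\qquad \left|\tfrac d{dt}\left(\|u_x\|^2-\tfrac g2\|u\|_{L^4}^4\right)\right|\lesssim Q+\|u\|^2_{\rm loc}+\|u_x\|_{\rm loc}^2 .$$
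The first bounds $\|u\|$. The second, with (10) at $L=8/\kappa$ and Young's inequality, then bounds $\|u_x\|$. Thus
$$\sup_{[0,T]}\|\eta\|_{H^1}\lesssim\varepsilon+M. \tag{11}$$

It remains to control $M$. We call a sequence of solutions and finite intervals $[0,T]$ *critical* if $M>0$, $\rho\to0$ and $\varepsilon/M\to0$. Subsections D and E analyse such a sequence. We suppress its index, use $o(\cdot)$ for limits along it, and pass to subsequences freely.

Continue $u$ to all real $t$ by solving (9) outside $[0,T]$ with $c=0$ and the absorbing term $F=-i\,\mathrm{sgn}(t)\,u\operatorname{sech}^2x$. The power balance gives $2\int_T^\infty\|u\operatorname{sech}x\|^2dt\le\|u(T)\|^2$, and similarly for $t<0$. The preceding estimates hold there with $Q$ replaced by $\|u\operatorname{sech}x\|^2$. By continuity, the $H^1$ norm stays below a fixed multiple of its value at $T$, respectively at $0$. On the whole time axis we therefore have $\|u\|_{H^1}\lesssim\rho$ and
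$$\begin{gathered}\sup_t\|u\|_{H^1}+\|e^{\kappa|x|}F\|_{L^2_{t,x}}+\|e^{-\kappa|x|/4}u\|_{L^2_tH^1_x}\lesssim M,\\ \limsup M^{-2}\|u\|^2_{L^2_tH^1(-L,L)}\lesssim L^3 .\end{gathered} \tag{12}$$
Restricted to $t<0$, the norms in the first line are $o(M)$.

### D. Absence of incoming waves

Write $\tilde u(\lambda,x)=(2\pi)^{-1/2}\int e^{i\lambda t}u\,dt$. On each bounded $x$ interval, (9) and (12) give
$$\tilde u_{xx}+\lambda\tilde u=\tilde F+o(M)\ \text{ in }L^2_{\lambda,x},\qquad \iint|\lambda||\tilde u|^2dx\,d\lambda=O(M^2). \tag{13}$$
The second statement follows by multiplying the first by $\bar{\tilde u}$ and a cutoff.

**A conservation law.** Fix $s$ with $\operatorname{Im}s<-2$ and $\operatorname{Re}s\ne0$. Integrating from $+\infty$, a contraction argument gives a unique small $H^1$ solution of
$$\chi_x=is\chi+u+\tfrac g2\bar u\chi^2 .$$
It satisfies $|\chi(x)|\le\int_x^\infty e^{x-y}|u(y)|dy$. Define $d$ by
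$$\chi_t=iu_x-su+i(g|u|^2+c-s^2)\chi-\tfrac g2(i\bar u_x+s\bar u)\chi^2+d. \tag{14}$$
Equating $\chi_{xt}$ with $\chi_{tx}$ and using (9) yields
$$d_x=(is+g\bar u\chi)d-iF+\tfrac{ig}2\bar F\chi^2,$$
so that $|d(x)|\le2\int_x^\infty e^{x-y}|F(y)|dy$. Direct substitution gives the exact identity
$$(\bar u\chi)_t+\left[(i\bar u_x+s\bar u)\chi-i|u|^2\right]_x=i\bar F\chi+\bar ud. \tag{15}$$

Integrate (15) over all $t$ and over $x>x_0$, and average over $x_0\in[R,R+1]$, where $R$ is a positive integer. By (12) the right side contributes $O(e^{-\kappa R/2}M^2)$.

For the density we have
$$\int_{x_0}^\infty\bar u\chi\,dx=\frac{-i}{2\pi}\int\left|\int_{x_0}^\infty e^{-ikx}u\,dx\right|^2\frac{dk}{k-s}+O(\rho^2M^2).$$
This is $o(M^2)$ for $t<0$. Let $t\to+\infty$ along times for which the averaged measures in $k$ converge weakly. After division by $M^2$, the main term tends along the critical sequence to $-i\int d\nu_R/(k-s)$. Here $\nu_R$ is a positive measure whose mass is bounded independently of $R$.

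For the flux, (14) gives, in $L^2(\mathbb R\times[R,R+1])$,
$$\tilde\chi=-\frac{\tilde u_x+is\tilde u}{\lambda-s^2}+o(M)+O_s(e^{-\kappa R}M).$$
By Plancherel's theorem the time integral of the bracket in (15) has the main term
$$-i\int\frac{E+2sJ}{\lambda-s^2}\,d\lambda,\qquad E=|\tilde u_x|^2+\lambda|\tilde u|^2,\quad J=\operatorname{Im}\bar{\tilde u}\tilde u_x .$$

By (12) and (13), the averages over $[R,R+1]$ of $M^{-2}E\,d\lambda$ and $M^{-2}J\,d\lambda$ have bounded total variation. A diagonal subsequence gives weak limits $E_R$ and $J_R$ for every $R$. Up to the error in (13), $E_x=2\operatorname{Re}\bar{\tilde u}_x\tilde F$ and $J_x=\operatorname{Im}\bar{\tilde u}\tilde F$. Hence $E_R$ and $J_R$ converge in total variation, as $R\to\infty$, to finite real measures $E_\infty$ and $J_\infty$. With $\nu\ge0$ a weak limit point of $\nu_R$, we conclude that
$$\int\frac{dE_\infty(\lambda)+2s\,dJ_\infty(\lambda)}{\lambda-s^2}=\int\frac{d\nu(k)}{k-s}. \tag{16}$$
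By analyticity this holds in both open quadrants of the lower half plane.

**Positive frequencies.** For $\lambda=k^2$ with $k>0$,
$$\frac{E+2sJ}{k^2-s^2}=\frac{E+2kJ}{2k(k-s)}-\frac{E-2kJ}{2k(-k-s)} .$$
Apply Stieltjes inversion to (16) on the negative $s$ axis. The other contributions to the left side are real and analytic there. So $-(E_\infty-2kJ_\infty)/(2k)$, transported to the point $-k$, equals $\nu\ge0$. But $E-2kJ=|\tilde u_x-ik\tilde u|^2\ge0$. Therefore $E_\infty-2kJ_\infty=0$ on $\lambda>0$.

**Zero frequency.** Multiply (16) by $s^2$ and let $s\to0$ along $\arg s=-\pi/4$. Dominated convergence gives $E_\infty(\{0\})=0$.

**Negative frequencies.** For all real $\lambda$ let $k=\sqrt{\lambda+i0}$ and $b_\pm=\tilde u_x\mp ik\tilde u$. For $\lambda<0$, (13) reads $\partial_xb_+=|k|b_+ +\tilde F+o(M)$. Integrate this backwards from $[L,L+1]$ to $[R,R+1]$. On a compact set of negative $\lambda$, the boundary term has an exponentially small factor in $L$, while (12) allows only polynomial growth. Letting $L\to\infty$ gives $\limsup M^{-1}\|b_+\|\le Ce^{-\kappa R}$ on that set, with $C$ independent of the set.

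Now take the weak limit of the positive measures $M^{-2}\int_R^{R+1}|b_+|^2dx\,d\lambda$. Its mass on $\lambda<0$ is $O(e^{-2\kappa R})$. On $\lambda\geq0$ it equals $E_R-2kJ_R$. This includes the atom at $0$, since $|b_+|^2-E=O(|k|)(|\tilde u|^2+|\tilde u_x|^2)$ for small $k$. The half line $x<0$ is treated in the same way. Hence, for every $\lambda_0$,
$$\lim_{R\to\infty}\limsup M^{-2}\int_{|\lambda|\le\lambda_0}\int_{R<\pm x<R+1}|b_\pm|^2dx\,d\lambda=0. \tag{17}$$

### E. The radiation field

We write $\mathcal H-i\Pi=\mathcal H_0+B$, where $\mathcal H_0=\sigma_3(-\partial_x^2+\omega_0+2\delta(x))$. The shift by $-i\Pi$ moves the discrete eigenvalues to the lower half plane, as in [15]. The delta potential removes the threshold singularity of the free resolvent. The kernel of $\mathcal R_0=(\mathcal H_0-\lambda)^{-1}$ is $\mathrm{diag}(-G_{k_1},G_{k_2})$, with
$$G_k(x,y)=\frac{e^{ik|x-y|}-e^{ik(|x|+|y|)}}{2ik}+\frac{e^{ik(|x|+|y|)}}{2(ik-1)} .$$
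For $\operatorname{Im}k\ge0$,
$$|G_k|\lesssim\frac{1+\min(|x|,|y|)}{1+|k|},\qquad|\partial_xG_k|\lesssim1 .$$

Let $\mathcal X$ be the space of continuous $Y$ with norm $\sup e^{-\kappa|x|/2}|Y|$. The operator $B$ maps $\mathcal X$ to exponentially localized measures. So $\mathcal R_0B$ is compact on $\mathcal X$, norm continuous for $\operatorname{Im}\lambda\ge0$, analytic in the interior, and $O(|\lambda|^{-1/2})$ at infinity.

A null vector $Y$ of $1+\mathcal R_0B$ is an outgoing solution of $(\mathcal H-i\Pi-\lambda)Y=0$. Applying $\Pi$ gives $\Pi Y=0$, because $\lambda+i$ is not an eigenvalue. By (S2), $Y$ is then zero or an eigenfunction for $0$ or $\pm\Omega$, so $Y=\Pi Y=0$. By the Fredholm alternative,
$$\mathcal R(\lambda)=(1+\mathcal R_0B)^{-1}\mathcal R_0:\ L^1\to\mathcal X$$
is bounded and strongly continuous on the closed upper half plane. It is analytic inside and tends to zero at infinity.

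By (8), on every bounded $x$ interval,
$$(\mathcal H_0-\lambda)\tilde{\boldsymbol\eta}=-B\tilde{\boldsymbol\eta}-\tilde{\mathcal S}_*+o(M).$$
Here $\mathcal S_*=\mathcal S$ on $[0,T]$. Outside $[0,T]$ it is an exponentially localized expression linear in $\boldsymbol\eta$, of size $O(M)$ for $t>T$ and $o(M)$ for $t<0$.

For $|x|\le R$, integrate this equation against $\mathcal R_0(x,y)$ times a cutoff that falls from $1$ to $0$ on $R<|y|<R+1$. Since $\partial_yG_k=\pm ikG_k$ for $\pm y>|x|$, the cutoff terms contain only the quantities $b_\pm$ and their conjugates, at shifted frequencies. These are controlled by (17). The regions $|x|>R$ and $|y|>R$ cost $O(e^{-\kappa R/4}M)$ by (12). Letting $R\to\infty$ last, we find
$$(1+\mathcal R_0B)\tilde{\boldsymbol\eta}+\mathcal R_0\tilde{\mathcal S}_*=o(M)\quad\text{in }L^2((-\lambda_0,\lambda_0);\mathcal X).$$

In the local norm, large $|\lambda|$ contribute arbitrarily little, by (12), (13) and the decay of $\mathcal R$. Thus $\tilde{\boldsymbol\eta}=-\mathcal R\tilde{\mathcal S}_*+o(M)$ in $L^2(\mathbb R;\|\cdot\|_{\rm loc})$. By the Paley–Wiener theorem, the part of $\mathcal S_*$ with $t>T$ has no effect at times $t<T$.

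Next, (5) gives $|d|a|^4/dt|\lesssim\rho Q$, so $\sup|a|^2=o(M)$. It also gives $(i\partial_t-2\Omega)a^2=O(\rho Q^{1/2})$. The transform of $1_{[0,T]}a^2$ therefore has $L^2$ norm $o(M)$ outside any fixed neighbourhood of $2\Omega$. Likewise $|a|^2$ concentrates at $0$ and $\bar a^2$ at $-2\Omega$. Write $\mathcal S=a^2S_++|a|^2S_0+\bar a^2S_-$. Continuity of $\mathcal R$ yields
$$\boldsymbol\eta=-a^2\mathcal R(2\Omega)S_+-|a|^2\mathcal R(0)S_0-\bar a^2\mathcal R(-2\Omega)S_-+o(M) \tag{18}$$
in $L^2((0,T);\|\cdot\|_{\rm loc})$.

Insert (18) in (7). The last two terms integrate to $o(M^2)$, because their frequencies are separated from $2\Omega$. The first gives the coefficient (4), since the part of $N(\xi,\xi)$ in the range of $\Pi$ contributes a real number by $\mathcal{PT}$ symmetry. So every critical sequence satisfies
$$M^2\lesssim\int_0^T|a|^4dt,\qquad K(T)-K(0)=-D\int_0^T|a|^4dt+o(M^2). \tag{19}$$

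### F. Stability and instability

Suppose that $D>0$ or that there is no internal mode. We claim that for all sufficiently small $\rho$,
$$M\le C\left(|a(0)|+\|\eta(0)\|_{H^1}\right). \tag{20}$$
Otherwise there is a critical sequence with $K(0)=o(M^2)$. Without an internal mode this contradicts the first part of (19). With one, (19) forces $K(T)<0$, which is impossible.

Now (7), (11) and (20) give $\rho\le C\|\psi(0)-\phi\|_{H^1}$. A continuity argument extends this bound to $T=\infty$. Then $Q$ is integrable with bounded derivative, so $Q\to0$. By (7), $\hat\omega$ converges, and hence so does $\omega$.

Suppose instead that $D<0$ and that the soliton is orbitally stable. Take data with $\omega(0)=\omega_0$, $\eta(0)=0$ and $0\neq a(0)\to0$. Then $\rho\to0$ even for $T=\infty$. Choose $T$ for each solution as follows.

- If $\int_0^\infty Q=\infty$, take $T$ with $M=1$.
- Otherwise $K\to0$ as $t\to\infty$, so (7) gives $K(0)\lesssim\int_0^\infty Q$. Take $T$ so large that $K(T)\le K(0)\lesssim M^2$.

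The resulting sequence is critical and has $K(T)-K(0)\le o(M^2)$. This contradicts (19). We have proved the following result.

**Theorem.** *Let (1) have the coefficients (2), and assume (S1) and (S2).*

*(i) Suppose that there is no internal mode, or that $D>0$. If $\epsilon=\|\Psi-\Psi_0\|_{Z=0}$ is small enough, there are a phase $\theta(Z)$ and a number $\omega_+=\omega_0+O(\epsilon)$ such that*
$$\sup_{Z\ge0}\|\Psi-\Lambda e^{i\theta}\phi\|_Z\le C\epsilon,\qquad e^{-i\theta}\Psi/\Lambda-\phi_{\omega_+}(x)\to0\quad(Z\to\infty),$$
*the limit being uniform on bounded sets of $x$.*

*(ii) If $D<0$, then $\Psi_0$ is orbitally unstable: there are arbitrarily small initial perturbations that leave a fixed neighbourhood of $\{e^{i\theta}\Psi_0:\theta\in\mathbb R\}$.*

## III. EXAMPLES

Put $S=\operatorname{sech}x$, $\tau=\tanh x$ and $G=\arctan\sinh x$. The Scarf II potential $U=V_0S^2+iW_0S\tau$ has the exact soliton [3]
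$$\phi=A\phi_0,\quad \phi_0=Se^{i\beta G},\quad\omega_0=1,\quad\beta=W_0/3,\quad \mu:=gA^2=2-V_0+\beta^2 .$$
We use $A$ and $\beta$ as parameters. By reflection we may take $\beta\ge0$.

The results below hold for every modulation (2). In the examples of [4], $|\Lambda|\le1$, and $|\Lambda|$ and $x$ are periodic in $Z$. Part (i) then bounds $\big||\Psi|-|\Psi_0|\big|$ by $C\epsilon$ everywhere, and the intensity converges locally to a periodically breathing profile.

**The spectrum at small amplitude.** With $H=-\partial_x^2-(2+\beta^2)S^2-3i\beta S\tau$,
$$\mathcal H=\begin{pmatrix}H+1-\mu S^2&-\mu\phi_0^2\\ \mu\bar\phi_0^2&-(\bar H+1-\mu S^2)\end{pmatrix}.$$
For a Scarf II potential with $V_0=p(p+1)+q^2$ and $W_0=q(2p+1)$, the known transmission amplitude [16] gives the Wronskian of the Jost solutions. Up to a factor that is analytic and nonzero for $\operatorname{Im}k>-1/2$, it is
$$\left[\Gamma(-p-ik)\,\Gamma(1+p-ik)\,\Gamma(\tfrac12+q-ik)\,\Gamma(\tfrac12-q-ik)\right]^{-1}. \tag{21}$$

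For $H$ we have $p=1$ and $q=\beta$. Let $0\le\beta<1$ with $\beta\neq1/2$. The zeros with $\operatorname{Im}k\ge0$ are simple. They are $k=i$, $k=0$ and, if $\beta>1/2$, $k=i(\beta-1/2)$. We use the Fredholm operator of Section II E without $\Pi$, with a fixed small $\kappa$. It is continuous in $\mu$ and uniformly invertible for large $\lambda$. So for small $\mu$, outgoing solutions occur only near the corresponding values of $\lambda$.

Near $\lambda=0$ the total multiplicity is two. One eigenvalue is $0$ and the spectrum is symmetric under $\lambda\to-\lambda$, so both vanish. The reduced $2\times2$ matrix has the entry $-\mu\int S^2\phi_0^2/\int\phi_0^2+O(\mu^2)$. This is nonzero, because
$$\int S^j\phi_0^2\,dx=\frac{2^{-j-1}\pi\,\Gamma(j+2)}{\Gamma(\frac{j+3}2+\beta)\Gamma(\frac{j+3}2-\beta)}>0 .$$
Hence (S1) holds.

Near the threshold put $\lambda=1+k^2$. Eliminating $Y_2$ leaves $H-\mu S^2-k^2$ with a localized $O(\mu^2)$ perturbation, analytic in $k$. The operator $H-\mu S^2$ is again of Scarf II type, with $(p+\frac12\pm q)^2=(\frac32\pm\beta)^2+\mu$. Its simple zero $k=i(p-1)$ persists, by the operator Rouché theorem [17], as the only zero near $0$:
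$$k_*=\frac{3i\mu}{9-4\beta^2}+O(\mu^2). \tag{22}$$
By $\mathcal{PT}$ symmetry $k_*$ is purely imaginary. For $g=-1$ it lies in the lower half plane and gives no outgoing solution. For $g=1$ it gives a simple internal mode $\Omega=1+k_*^2$.

**The coefficient $D$ at small amplitude.** Suppose there is one internal mode. As $A\to0$, its right and left eigenvectors can both be normalized to tend in $\mathcal X$ to $(\xi_0,0)$, where $\xi_0$ is the corresponding solution for $H$. Let $n_0$ be the integral of their bilinear product, which we may take real. Then (4) gives
$$D=\frac{4A^2}{n_0}\left(I+o(1)\right),\qquad I=\left[\,|\xi_0|^2,\ \bar\phi_0\xi_0^2/\phi_0\,\right]. \tag{23}$$
Here $k^2$ is the limit of $2\Omega-1$, $R_\pm=(H-k^2\mp i0)^{-1}$, and
$$[f,f']=\frac1{2i}\int\phi_0f\,(R_+-R_-)(\phi_0f')\,dx .$$
For $\mathcal{PT}$ symmetric arguments this is the imaginary part of the same integral with $R_+$ alone. Constants drop out of the bracket, since $\phi_0$ is an eigenfunction of $H$.

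Let $\psi_j$ be a basis of solutions of $H\psi=k^2\psi$. Let $\mathsf O$ and $\mathsf I$ be the matrices of their coefficients of $e^{ik|x|}$ and $e^{-ik|x|}$, with rows labelled by the two ends of the line. Put $\mathsf m_j(f)=\int\psi_j\phi_0f$. Green's identity gives $\mathsf m(f')=2ik\,\mathsf O^T\iota$, where $\iota$ holds the amplitudes of $R_-(\phi_0f')$. The homogeneous solution $(R_+-R_-)(\phi_0f')$ has incoming amplitudes $-\iota$. Hence
$$[f,f']=\frac1{4k}\,\mathsf m(f)^T(\mathsf O^T\mathsf I)^{-1}\mathsf m(f'). \tag{24}$$

Set $y_\pm=(1\mp i\sinh x)/2$ and $c_\pm=-\frac12\mp\beta$. We choose
$$\psi_\pm=\phi_0\mathbf F_{c_\pm}(y_\pm),\qquad\mathbf F_c(y)={}_2F_1(-1+ik,-1-ik;c;y)/\Gamma(c).$$
With $j=\pm1$ and $\varsigma=\operatorname{sgn}x$, the large argument expansion is
$$\psi_j\sim\frac{ij\varsigma}2e^{i\varsigma\pi\beta/2}\left[C_je^{-j\varsigma\pi k/2}(e^{|x|}/4)^{ik}+\bar C_je^{j\varsigma\pi k/2}(e^{|x|}/4)^{-ik}\right],$$
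where $C_\pm=\Gamma(2ik)/[\Gamma(-1+ik)\Gamma(\frac12\mp\beta+ik)]$. Put $d_\pm=|\Gamma(\frac12\mp\beta+ik)|^{-2}$ and $C_0=\cos(\pi\beta)/\pi$. The reflection formula gives
$$\mathsf O^T\mathsf I=\frac\pi2\left|\frac{\Gamma(2ik)}{\Gamma(-1+ik)}\right|^2\begin{pmatrix}-C_0d_+&d_+d_-\\ d_+d_-&-C_0d_-\end{pmatrix}. \tag{25}$$
This matrix is invertible, since $d_+d_--C_0^2=\pi^{-2}\sinh^2\pi k$.

Next, in the variable $y=y_+$,
$$\mathsf m_+(f)=\frac1{4i}\int_{1/2-i\infty}^{1/2+i\infty}y^{c-1}(1-y)^{-2-c}\,\mathbf F_c(y)f\,dy,\qquad c=c_+ .$$
For $f=1/y_\pm$ the integrand is $O(|y|^{-3})$ and the integral is entire in $c$. For $\operatorname{Re}c>1$ we fold the contour onto the negative axis and use the tabulated integrals [18]
$$\int_0^\infty\frac{r^{c-1}\mathbf F_c(-r)}{(1+r)^{3+c}}dr=\frac{|\Gamma(2+ik)|^2}{\Gamma(3+c)},\qquad\int_0^\infty\frac{r^{c-2}\mathbf F_c(-r)}{(1+r)^{2+c}}dr=\frac{\Gamma(c-1)|\Gamma(2+ik)|^2}{\Gamma(c+1+ik)\Gamma(c+1-ik)} .$$
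Continuing to $c_+$, and exchanging the signs for $\psi_-$, we find
$$\mathsf m_\pm(1/y_\pm)=\frac{\pi|\Gamma(2+ik)|^2d_\pm}{2\Gamma(\frac52\pm\beta)},\qquad\mathsf m_\mp(1/y_\pm)=-\frac{\pi|\Gamma(2+ik)|^2C_0}{2\Gamma(\frac52\pm\beta)} .$$
Each vector $\mathsf m(1/y_\pm)$ is a positive multiple of a column of (25). So (24) reduces to
$$[1/y_+,1/y_-]=c_0>0,\qquad[1/y_\pm,1/y_\pm]=-c_0r_\pm,\qquad r_\pm=\frac{C_0\,\Gamma(\frac52\mp\beta)}{d_\mp\,\Gamma(\frac52\pm\beta)}, \tag{26}$$
with $c_0$ continuous in $\beta$ and $k>0$.

### A. Example 1

Let $0\le\beta<1/2$. For $g=-1$, (22) shows that (S2) holds with no internal mode.

For $g=1$, the case of [4], there is one internal mode. Here $k=1$ and $\xi_0=(\tau-2i\beta S)e^{i\beta G}$. The eigenvectors have tails $(\pm e^{\pm i\pi\beta/2}+o(1))e^{-|k_*x|}$, so
$$n_0=(\cos\pi\beta+o(1))/|k_*|>0 .$$
Since $1/y_\pm=2(S^2\pm iS\tau)$,
$$|\xi_0|^2=1-\frac{1-4\beta^2}4\sum_\pm\frac1{y_\pm},\qquad\frac{\bar\phi_0\xi_0^2}{\phi_0}=1-\sum_\pm\frac{(1\pm2\beta)^2}{4y_\pm} .$$
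By (26),
$$I=\frac{c_0}{16}(1-4\beta^2)\sum_\pm(1\pm2\beta)^2(1-r_\pm).$$
For $0\le\sigma\le1$ we have $|\Gamma(\sigma+i)|\le\Gamma(\sigma+1)/|\sigma+i|\le1$, so $d_\pm\geq1$. The ratio of Gamma functions in (26) is at most $2$. Thus $r_\pm\le2/\pi<1$, and $D>0$ for small $A$.

*For either sign of $g$ and every $|W_0|<3/2$, there is $A_0>0$ such that part (i) of the Theorem holds for $0<A<A_0$.*

### B. Example 2

Let $g=-1$ and let $\beta$ be slightly larger than $1/2$. The only internal mode comes from the zero $k=i(\beta-1/2)$ of (21). It is simple, and stays real by symmetry. As $A\to0$,
$$\Omega\to1-(\beta-\tfrac12)^2,\qquad\xi_0=S^{\beta-1/2}e^{3iG/2},\qquad n_0\to\int_{-\pi/2}^{\pi/2}\cos^{2\beta-2}G\,\cos3G\,dG .$$

Now let $\beta\downarrow1/2$. The last integral tends to $-\pi$. In (23) and (26) we have $k\to1$, $r_\pm\to0$ and
$$\frac{|\xi_0|^2-1}{2\beta-1}\to\log S,\qquad\frac{\bar\phi_0\xi_0^2}{\phi_0}\to\frac1{y_+}-1 .$$
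At $\beta=1/2$,
$$(H+1)(\phi_0\log S)=\phi_0\left(\frac1{y_+}+\frac1{2y_-}-2\right),$$
and $H+1$ acts as $k^2+1=2$ inside the bracket. Hence $I/(2\beta-1)\to c_0/4>0$. Since $n_0<0$, we get $D<0$.

*There is $w_*>0$ such that, for $g=-1$ and each $W_0$ with $3/2<|W_0|<3/2+w_*$, the solitons of sufficiently small amplitude are orbitally unstable.*

The spectrum of $\mathcal H$ is real here, and the unbroken symmetry condition $|W_0|\le V_0+1/4$ imposed in [4] holds. Neither test detects the instability. Its Hamiltonian analogue is the instability caused by internal modes of negative energy [19].

### C. Example 3

Finally let $g=-1$ and let $A>0$ be arbitrary. At $\beta=0$ put $L_0=-\partial_x^2+1-2S^2$. Then $L_0S=0$, and $L_0\ge1$ on the orthogonal complement of $S$. The spectral problem is
$$(L_0-\lambda)Y_1=(L_0+\lambda)Y_2=-A^2S^2(Y_1+Y_2).$$
The operator $L_+=L_0+2A^2S^2$ is strictly positive. So the kernel is one dimensional, and $\langle L_+^{-1}S,S\rangle>0$ ends the Jordan chain at length two. This is (S1).

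If $\lambda$ is not real, or if $0<|\lambda|\le1$, an outgoing solution satisfies
$$\langle(L_0-\lambda)Y_1,Y_1\rangle+\langle(L_0+\lambda)Y_2,Y_2\rangle+A^2\|S(Y_1+Y_2)\|^2=0 .$$
At $\lambda=\pm1$ the forms are understood as limits with cutoffs. For nonreal $\lambda$ the imaginary part gives $\|Y_1\|=\|Y_2\|$, so the first two terms have a nonnegative sum. For real $\lambda$ the equations give $\langle Y_1+Y_2,S\rangle=0$. The components along $S$ then cancel, and the sum is again nonnegative. In both cases $Y_1+Y_2=0$, and hence $Y=0$.

Let $\lambda>1$; the case $\lambda<-1$ is symmetric. The current $\operatorname{Im}(\bar Y_1Y_1'+\bar Y_2Y_2')$ is constant, so an outgoing solution decays at both ends. We may take it even or odd. For $x>0$ it is a multiple of the decaying Frobenius solution $Y_j=\sum_l e_{j,l}S^l$, where $l=l_0,l_0+2,\dots$ and $l_0=\sqrt{1+\lambda}$. The coefficients start from $(e_{1,l_0},e_{2,l_0})=(0,1)$ and obey
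$$(l^2-1\pm\lambda)e_{j,l}=l(l-3)e_{j,l-2}+A^2(e_{1,l-2}+e_{2,l-2}),$$
with the upper sign for $j=1$. All of them are nonnegative, and $e_{2,l}\ge(1-3/l)e_{2,l-2}$ gives $e_{2,l}\gtrsim l^{-3/2}$. So both $Y_2$ and $-Y_2'=\tau\sum le_{2,l}S^l$ stay bounded away from zero as $x\downarrow0$. The solution can be neither odd nor even, so the multiple is zero.

Thus (S2) holds with no internal mode. Both conditions persist for small $\beta$, by the Fredholm and symmetry arguments used above.

*For $g=-1$ and every amplitude $A>0$, part (i) of the Theorem holds for all sufficiently small $|W_0|$.*

## IV. CONCLUSION

We have reduced the nonlinear stability of localized solutions of the modulated $\mathcal{PT}$ symmetric NLSE to two spectral conditions and the sign of $D$. The criterion needs neither small amplitude nor weak gain and loss. For the Scarf II potential it proves stability at small amplitude throughout $|W_0|<3/2$. In the defocusing case it also proves instability just beyond this bound, and stability at any amplitude for weak gain and loss.

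The proof gives no explicit value of $A_0$ and no rate of relaxation. We have not verified the conditions for focusing solitons of finite amplitude, such as the one with $V_0=W_0=1$ plotted in [4]. Periodic potentials, several internal modes and nonintegrable nonlinearities also remain to be treated.

## References

[1] L. Gagnon and P. Winternitz, J. Phys. A **26**, 7061 (1993); J. Belmonte-Beitia, V. M. Pérez-García, V. Vekslerchik and V. V. Konotop, Phys. Rev. Lett. **100**, 164102 (2008).

[2] C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80**, 5243 (1998); V. V. Konotop, J. Yang and D. A. Zezyulin, Rev. Mod. Phys. **88**, 035002 (2016).

[3] Z. H. Musslimani, K. G. Makris, R. El-Ganainy and D. N. Christodoulides, Phys. Rev. Lett. **100**, 030402 (2008); Z. Shi, X. Jiang, X. Zhu and H. Li, Phys. Rev. A **84**, 053855 (2011).

[4] L. E. Arroyo Meza, M. B. Hott, A. de Souza Dutra and P. Roy, arXiv:1307.7591.

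[5] Z. Yan, Z. Wen and V. V. Konotop, arXiv:1509.05888; Z. Yan, Z. Wen and C. Hang, arXiv:1509.05949; Y. Chen, Z. Yan and B. A. Malomed, arXiv:2111.09482.

[6] S. Chandramouli, R. Carretero-González, D. J. Frantzeskakis and P. G. Kevrekidis, arXiv:2610.36706.

[7] A. Chernyavsky and D. E. Pelinovsky, arXiv:1706.05756.

[8] A. Chernyavsky and D. E. Pelinovsky, arXiv:1606.02333.

[9] A. Soffer and M. I. Weinstein, Commun. Math. Phys. **133**, 119 (1990); V. S. Buslaev and G. S. Perelman, Amer. Math. Soc. Transl. **164**, 75 (1995); S. Cuccagna and T. Mizumachi, arXiv:0711.4195.

[10] M. Kowalczyk, Y. Martel and C. Muñoz, J. Eur. Math. Soc. **24**, 2133 (2022).

[11] S. Cuccagna and M. Maeda, arXiv:2404.14287.

[12] B. Harrop-Griffiths, R. Killip and M. Vişan, arXiv:2003.05011.

[13] A. S. Fokas, A. R. Its and L.-Y. Sung, Nonlinearity **18**, 1771 (2005).

[14] N. Burq, Int. Math. Res. Not. **2002**, 221 (2002).

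[15] M. Beceanu, Commun. Pure Appl. Math. **65**, 431 (2012).

[16] A. Khare and U. P. Sukhatme, J. Phys. A **21**, L501 (1988); G. Lévai, F. Cannata and A. Ventura, J. Phys. A **34**, 839 (2001).

[17] I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).

[18] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, §7.51.

[19] S. Cuccagna, Physica D **238**, 38 (2009); P. G. Kevrekidis, D. E. Pelinovsky and A. Saxena, Phys. Rev. Lett. **114**, 214101 (2015).
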